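\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Exchange Proof for the\\ Longest Path Problem on Cocomparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the longest path problem one seeks a simple path through as many vertices of a given graph as possible. Mertzios and Corneil solved this problem on cocomparability graphs in $O(n^4)$ time. The difficult part of their work is a structure theorem: with respect to a suitable vertex ordering, the vertices of every maximal path can be traversed greedily. Its proof combines a long case analysis with the correctness of a minimum path cover algorithm. We prove the same theorem by exchanging two vertices in a lexicographically smallest sequence. We also give short proofs of the remaining steps, and so obtain the $O(n^4)$ bound from first principles. The only result used without proof is that a transitive orientation can be computed in $O(n^3)$ time.

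\medskip
\noindent\textbf{Keywords:} Longest path, cocomparability graphs, linear extensions, exchange argument, dynamic programming.
\end{abstract}

\section{Introduction}

A graph has a Hamiltonian path exactly when its longest paths contain all of its vertices. The \emph{longest path} problem is therefore NP-hard, and polynomial algorithms can be expected only on graph classes where the Hamiltonian path problem is tractable. Two such classes are the interval graphs~\cite{AR} and the larger class of cocomparability graphs~\cite{DDKS}. On both of them the optimization problem was solved much later than the decision problem.

For interval graphs, Ioannidou, Mertzios, and Nikolopoulos~\cite{IMN} gave an $O(n^4)$ algorithm. It searches by dynamic programming among the \emph{normal} paths, that is, the paths that visit their own vertices in a greedy order; this notion goes back to Damaschke~\cite{Dam}. Mertzios and Corneil~\cite{MC} reached the same bound on cocomparability graphs, using an umbrella-free ordering produced by \emph{Lexicographic Depth First Search (LDFS)}~\cite{CK}. Ioannidou and Nikolopoulos~\cite{IN} found a different polynomial algorithm for this class, with a larger exponent.

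The algorithm of~\cite{MC} is correct because every maximal path can be rearranged into a normal one~\cite[Theorem~2]{MC}. For Hamiltonian paths this follows from the minimum path cover theorem of Corneil, Dalton, and Habib~\cite{CDH}. The general case is harder, since an LDFS ordering need not remain one when it is restricted to the vertices of a path. The proof in~\cite{MC} overcomes this with LDFS closures of suborderings, a second LDFS sweep, and an auxiliary graph to which the theorem of~\cite{CDH} is applied. These tools put the first two vertices of the path in place, and a further induction deals with the others.

In this paper we replace that whole argument, including its appeal to~\cite{CDH}, by one exchange of two vertices (Theorem~\ref{thm:normal}). We correct the last place where the path is not greedy. This breaks at most one edge, and if it does, the vertex ordering supplies a common neighbor $d$ of the two loose ends. If $d$ is off the path, then the path was not maximal. If $d$ is on the path, then the break is itself the last place where the sequence is not greedy, and the same exchange applies again. In particular, the ordering is never restricted or recomputed. One further lemma justifies the dynamic program (Theorem~\ref{thm:main}).

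The two theorems and the recurrence are those of~\cite{MC}; our contribution is the proof. It draws on three ideas from the study of partial orders. The vertex numbering is that of Coffman and Graham~\cite{CG}. The fact that a path can be rearranged into a linear extension is due to Damaschke, Deogun, Kratsch, and Steiner~\cite{DDKS}. Finally, moving a better-labelled element forward and repairing the damage further on is the idea of the ``lex-yanking'' argument of Pruesse, Corneil, and Mouatadid~\cite{PCM} for the bump number and Hamiltonicity. Those problems concern all elements of the partial order, whereas here the exchange has to work on the vertex set of an arbitrary maximal path. Everything that we need from these three sources is proved below.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} defines and constructs the vertex numbering. Section~\ref{sec:normal} contains the exchange argument, and Section~\ref{sec:longest} derives the algorithm from it. Section~\ref{sec:conclusion} closes with two questions.

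\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $G=(V,E)$ is a finite simple graph with $n\ge1$ vertices, and $N(v)$ is the set of neighbors of $v$. A \emph{path} is a sequence of distinct vertices in which consecutive vertices are adjacent; the empty sequence counts as a path. We write $V(P)$ for the vertex set of a sequence $P$, and $(P,v,Q)$ for the concatenation of $P$, a vertex $v$, and $Q$. The \emph{previous vertex} of $v$ in a sequence is the one immediately before $v$. A path $P$ is \emph{maximal} if $V(P)$ is not properly contained in the vertex set of any path. Every longest path is maximal.

The graph $G$ is a \emph{cocomparability graph} if there is a strict partial order $\prec$ on $V$ such that two distinct vertices are adjacent exactly when they are incomparable. Such an order is a transitive orientation of the complement of $G$, and one can be found in $O(n^3)$ time~\cite[Chapter~5]{Gol}. We write $u\preceq v$ if $u\prec v$ or $u=v$.

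\subsection{Vertex orderings}

Once the vertices are numbered $1,\dots,n$, we identify them with their numbers. The symbol $<$ and the words ``smaller'' and ``larger'' always refer to these numbers.

\begin{definition}
A numbering of $V$ is \emph{lexicographic} with respect to $\prec$ if the following hold.
\begin{enumerate}
\item[(L1)] If $u\prec v$, then $u<v$.
\item[(L2)] If $b<a$, $a\prec r$, and $b\not\prec r$, then there is a vertex $d<r$ with $b\prec d$ and $a\not\prec d$.
\end{enumerate}
\end{definition}

The rest of this subsection serves only to connect our statements with those of~\cite{MC}. Let $\sigma$ be an ordering of $V$, and consider the triples $x<_\sigma y<_\sigma z$ with $xz\in E$ and $xy\notin E$. The ordering is \emph{umbrella-free} if $yz\in E$ for every such triple. It is an \emph{LDFS ordering} if for every such triple there is a vertex $d$ with $x<_\sigma d<_\sigma y$, $dy\in E$, and $dz\notin E$.

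\begin{observation}\label{obs:ldfs}
Let $\sigma$ be an LDFS umbrella-free ordering. Number its vertices from right to left, and let $u\prec v$ mean that $u<v$ and $uv\notin E$. Then $\prec$ is a partial order whose incomparable pairs are the edges of $G$, and the numbering is lexicographic.
\end{observation}

Indeed, $\prec$ is transitive because $\sigma$ is umbrella-free, and (L2) follows from the LDFS condition for $(x,y,z)=(r,a,b)$.

\subsection{Computing the numbering}

We use the labelling rule of Coffman and Graham~\cite{CG}.

\begin{lemma}\label{lem:number}
Given $\prec$, a lexicographic numbering can be computed in $O(n^3)$ time.
\end{lemma}

\begin{proof}
Assign the numbers $n,n-1,\dots,1$ in turn. An unnumbered vertex $v$ is \emph{available} if every $u\succ v$ is numbered. In each round choose an available vertex that minimizes
\[
\omega(v)=\sum_{u\succ v}2^{-u}.
\]
A round computes and compares at most $n$ values of $n$ bits each, so the total time is $O(n^3)$. Clearly (L1) holds.

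Let $a,b,r$ be as in (L2). When $a$ was chosen, $b$ was unnumbered, so some $b'\succeq b$ was available. Hence $\omega(a)\le\omega(b')\le\omega(b)$. If the required vertex $d$ did not exist, we would have $\omega(a)-\omega(b)\ge 2^{-r}-\sum_{u=r+1}^{n}2^{-u}>0$, a contradiction.
\end{proof}

\section{Normal paths in cocomparability graphs}\label{sec:normal}

From now on we fix a cocomparability graph $G$, a corresponding order $\prec$, and any lexicographic numbering.

\begin{definition}
Let $a$ and $b$ belong to a sequence of distinct vertices. We call $b$ a \emph{rival} of $a$ if $b$ comes after $a$, $b<a$, and either $a$ is the first vertex or its previous vertex $x$ satisfies $x\not\prec b$. A vertex that has a rival is \emph{bad}. A path is \emph{normal} if it has no bad vertex, that is:
\begin{enumerate}
\item[(N)] whenever $b$ comes after $a$ and $b<a$, the vertex $a$ has a previous vertex $x$, and $x\prec b$.
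\end{enumerate}
\end{definition}

These are the normal paths of~\cite{MC} (see Remark~\ref{rem:greedy}). We call a sequence $(v_1,\dots,v_k)$ \emph{monotone} if there are no indices $i<j$ with $v_j\prec v_i$. The next lemma is from~\cite{DDKS}; we prove it by reversing a segment.

\begin{lemma}\label{lem:monotone}
For every path there is a monotone path on the same vertices.
\end{lemma}

\begin{proof}
Let $(v_1,\dots,v_k)$ be the lexicographically smallest path on these vertices. Suppose that $v_j\prec v_i$ for some $i<j$. Take $i$ as small as possible, and then $j$ as large as possible. If $i>1$, then $v_j\not\prec v_{i-1}$ by the choice of $i$, and $v_{i-1}\not\prec v_j$ because $v_{i-1}v_i\in E$; so $v_{i-1}v_j\in E$. If $j<k$, then $v_{j+1}\not\prec v_i$ by the choice of $j$, and $v_i\not\prec v_{j+1}$ because $v_jv_{j+1}\in E$; so $v_iv_{j+1}\in E$. Reversing $(v_i,\dots,v_j)$ thus gives another path. It is lexicographically smaller, since $v_j<v_i$, a contradiction.
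\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{thm:normal}
For every maximal path $P$ of $G$ there is a normal path with vertex set $V(P)$.
\end{theorem}

\begin{proof}
Call an ordering of $V(P)$ \emph{admissible} if it is monotone and every two consecutive vertices are adjacent, except possibly the last bad vertex and its previous vertex. Monotone paths on $V(P)$ are admissible, and one exists by Lemma~\ref{lem:monotone}. Let $W$ be the lexicographically smallest admissible ordering. If $W$ has no bad vertex, it is a normal path and we are done.

Otherwise let $a$ be the last bad vertex of $W$, and let $b$ be the rival of $a$ that comes first. Write
\[
W=(A,a,Q,b,R),\qquad W'=(A,b,Q,a,R),
\]
where $A$, $Q$, and $R$ may be empty. Both $A$ and $(a,Q,b,R)$ are paths. Let $x$ be the last vertex of $A$; statements about $x$ are to be omitted if $A$ is empty. We show that $W'$ is admissible. Since $b<a$, this contradicts the choice of $W$.

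\medskip
\emph{Step 1: $W'$ is monotone and $(A,b,Q,a)$ is a path.}
Since $b$ is a rival of $a$, we have $x\not\prec b$ and $a\not\prec b$. Moreover $q\not\prec b$ for every $q\in V(Q)$, since otherwise $q<a$ and $x\not\prec q$, and $q$ would be an earlier rival of $a$. As $W$ is monotone, $b$ is therefore adjacent to $x$, to $a$, and to every vertex of $Q$.

In particular, $b$ is adjacent to the previous vertex in $W$ of each $q\in V(Q)$. Since $q$ is not bad, this forces $q<b$. Thus $q<a$, and so $qa\in E$ by (L1) and monotonicity. Hence $(A,b,Q,a)$ is a path. Every pair whose relative order differs in $W$ and $W'$ is an edge of $G$, so $W'$ is monotone.

\medskip
\emph{Step 2: $W'$ is admissible.}
This is clear if $W'$ is a path. Otherwise $R$ has a first vertex $r$, and $a,r$ is the only nonadjacent consecutive pair of $W'$. We must show that $r$ is the last bad vertex of $W'$.

We have $b<a$ and $br\in E$, while $a\prec r$ by monotonicity. By (L2) there is a vertex $d$ of $G$ with
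\[
d<r,\qquad b\prec d,\qquad a\not\prec d.
\]
Neither $d\preceq a$ nor $d\preceq r$ can hold, because $b\prec d$ and $b$ is adjacent to both $a$ and $r$. Since also $a\not\prec d$ and $r\not\prec d$, the vertex $d$ is adjacent to both $a$ and $r$. It follows that $d\in V(P)$, as otherwise the path $(A,b,Q,a,d,R)$ would contradict the maximality of $P$.

Since $b\prec d$ and $W$ is monotone, $d$ lies in $R$. Thus $d$ is a rival of $r$ in $W'$. Each vertex after $r$ has the same previous vertex and the same later vertices in $W'$ as in $W$, so it is not bad. Hence $r$ is the last bad vertex of $W'$, as required.
\end{proof}

\begin{remark}\label{rem:greedy}
In the numbering of Observation~\ref{obs:ldfs}, a path $(v_1,\dots,v_k)$ is normal in the sense of~\cite{MC} if it is \emph{greedy}: $v_1$ is its smallest vertex, and for $i>1$ the vertex $v_i$ is the smallest neighbor of $v_{i-1}$ in $\{v_i,\dots,v_k\}$. Condition (N) clearly implies this. Conversely, suppose that a greedy path has a first bad vertex $v_i$, with rival $b$. Greediness gives $i>1$ and $v_{i-1}b\notin E$, so $b\prec v_{i-1}$. As $v_{i-1}$ is not bad, we get $i>2$ and $v_{i-2}\prec b\prec v_{i-1}$, which is impossible in a path.

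Theorem~\ref{thm:normal} therefore yields~\cite[Theorem~2]{MC} for every LDFS umbrella-free ordering. The case $V(P)=V$ is the statement on Hamiltonian paths that~\cite{MC} takes from~\cite{CDH}.
\end{remark}

\section{The longest path problem on cocomparability graphs}\label{sec:longest}

By Theorem~\ref{thm:normal}, it remains to find a longest normal path. As in~\cite{IMN,MC}, we split a normal path at its largest vertex. The paths $P_1$ and $P_2$ in the next lemma are not assumed to be disjoint. This is what allows us to optimize them independently.

\begin{lemma}\label{lem:split}
Let $P_1$ be a nonempty path with last vertex $x$, let $P_2$ be a possibly empty path, and let $a$ be a vertex larger than all vertices of $P_1$ and $P_2$. Then $(P_1,a,P_2)$ is a normal path if and only if $P_1$ and $P_2$ are normal, $xa\in E$, and $x\prec v$ for every $v\in V(P_2)$.
\end{lemma}

\begin{proof}
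Let $(P_1,a,P_2)$ be a normal path. Then $xa\in E$, the prefix $P_1$ is normal, and (N) applied to $a$ gives $x\prec v$ for all $v\in V(P_2)$. To verify (N) in $P_2$, only its first vertex needs attention. If a later vertex $v$ were smaller than it, then (N) in the whole path would give $a\prec v$, although $v<a$.

Conversely, assume the stated conditions. Every $v\in V(P_2)$ is adjacent to $a$, because $v<a$, and $v\prec a$ would imply $x\prec a$. Now let $u\in V(P_1)$ and $v\in V(P_2)$ satisfy $v\le u$. Then $x<u$, so (N) in $P_1$ shows that $u$ has a previous vertex $p$ with
\[
p\prec x\prec v.
\]
Since $pu\in E$, this gives $v\ne u$. Hence $P_1$ and $P_2$ are disjoint, and $(P_1,a,P_2)$ is a path. The relation $p\prec v$ is also condition (N) for the pair $u,v$. For all other pairs, (N) either holds by assumption or is vacuous.
\end{proof}

\subsection{The algorithm}

Introduce a symbol $0$, which is not a vertex, with $0\prec v$ for all $v\in V$. For $w,i\in\{0,\dots,n\}$ let
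\[
V(w,i)=\{v\in V : w\prec v\text{ and }v\le i\}.
\]
For each $y\in V$, Algorithm~\ref{alg:lp} stores in $T_i(w,y)$ a longest one among the normal paths that lie in $V(w,i)$ and end at $y$. The entry is undefined if there is no such path. Candidates that involve an undefined entry are discarded, and an entry with no remaining candidate is left undefined.

\begin{algorithm}[htb]
\caption{A longest path in a cocomparability graph}\label{alg:lp}
\begin{algorithmic}[1]
\REQUIRE A cocomparability graph $G$ with $n$ vertices
\ENSURE A longest path of $G$
\STATE Compute $\prec$ and a lexicographic numbering; let all entries of $T_0$ be undefined \label{line:pre}
\FOR{$i=1$ to $n$}
  \STATE $T_i\leftarrow T_{i-1}$ \label{line:copy}
  \FOR{every $w\in\{0,\dots,n\}$ with $w\prec i$}
    \STATE $T_i(w,i)\leftarrow$ a longest of $(i)$ and all $(T_{i-1}(w,x),i)$ with $x\in N(i)$ \label{line:end}
    \FOR{$y=1$ to $i-1$}
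      \STATE $T_i(w,y)\leftarrow$ a longest of $T_{i-1}(w,y)$ and all $(T_{i-1}(w,x),i,T_{i-1}(x,y))$ with $x\in N(i)$ \label{line:glue}
    \ENDFOR
  \ENDFOR
\ENDFOR
\RETURN a longest of the paths $T_n(0,y)$, $y\in V$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:lp} finds a longest path of any $n$-vertex cocomparability graph in $O(n^4)$ time.
\end{theorem}

\begin{proof}
We show by induction on $i$ that $T_i$ has the stated meaning. This holds for $i=0$, since $V(w,0)=\emptyset$. Let $i\ge1$. If $w\not\prec i$, then $V(w,i)=V(w,i-1)$ and line~\ref{line:copy} gives the correct entries. So let $w\prec i$.

The normal paths in $V(w,i)$ that avoid $i$ are those in $V(w,i-1)$. By (N), the only normal path in $V(w,i)$ that starts at $i$ is $(i)$. By Lemma~\ref{lem:split}, the remaining ones are exactly the sequences $(P_1,i,P_2)$ such that, for some $x\in N(i)$,
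\begin{itemize}
\item $P_1$ is a normal path in $V(w,i-1)$ that ends at $x$, and
\item $P_2$ is a possibly empty normal path in $V(x,i-1)$.
\end{itemize}
Here we use that $w\prec x$, and hence $V(x,i-1)\subseteq V(w,i-1)$. For fixed $x$, the choices of $P_1$ and $P_2$ are independent. The path ends at $i$ if $P_2$ is empty, and at the last vertex of $P_2$ otherwise. By the induction hypothesis, lines~\ref{line:end} and~\ref{line:glue} therefore select a longest path with each possible last vertex. This completes the induction.

Since $V(0,n)=V$, the algorithm returns a longest normal path of $G$. Applying Theorem~\ref{thm:normal} to a longest path of $G$ shows that no path is longer.

Line~\ref{line:pre} takes $O(n^3)$ time. There are $O(n^3)$ entries, and we store each path together with its number of vertices. An entry is then obtained by comparing $O(n)$ lengths and writing out one path, which takes $O(n)$ time. The total is $O(n^4)$.
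\end{proof}

\begin{remark}
If the vertices carry nonnegative weights, then some path of maximum weight is maximal. Comparing weights instead of lengths in Algorithm~\ref{alg:lp} thus finds a path of maximum weight with $O(n^4)$ arithmetic operations.
\end{remark}

\section{Conclusion and further research}\label{sec:conclusion}

We have given a short, self-contained proof of the theorem of Mertzios and Corneil. Property (L2), which is all that is needed of LDFS, is used exactly once, in Step~2 of the proof of Theorem~\ref{thm:normal}. The same is true of the maximality of the path. Although (L2) may fail on the vertex set of a maximal path, the one vertex $d$ that the exchange requires always belongs to that set. Two questions suggest themselves.
\begin{itemize}
\item Can a similar exchange give a normal form for longest cycles, or for longest paths with prescribed ends? Our exchange may change both ends of the path.
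\item On the level of lengths, each round of Algorithm~\ref{alg:lp} is essentially one $(\max,+)$ matrix product. Do these matrices have enough structure to give a running time of $O(n^{4-\varepsilon})$ for some $\varepsilon>0$?
\end{itemize}

\end{document}
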